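\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\GL}{\mathbb{GL}_{n,m}}
\newcommand{\ep}{\varepsilon}

\title{A short proof of the self-convexity\\ of the condition number
\thanks{Mathematics Subject Classification: 53C23 (Primary), 65F35, 15A12 (Secondary).}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beltr\'an, Dedieu, Malajovich and Shub~\cite{BDMS2} proved that the smallest
singular value is log-concave along every geodesic of the condition metric on
real or complex matrices of full rank. We give an elementary proof of their
result (Theorem~\ref{th-main}). It compares the length of the geodesic with
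that of an explicit nearby path. Singular values of all multiplicities are
treated at once, and neither a geodesic equation nor a regularity theorem is
needed.

The same comparison proves the corresponding result for the solution variety
(Theorem~\ref{th-variety}).
\end{abstract}

\section{Introduction}

Throughout, $\K$ is $\mathbb R$ or $\mathbb C$, and $1\le n\le m$. The space
$\K^{n\times m}$ carries the Frobenius product
$\langle M,N\rangle_F=\operatorname{trace}(N^*M)$ and its norm $\|\cdot\|_F$.
The smallest singular value of $A\in\K^{n\times m}$ is
\[
\sigma_n(A)=\min\{\|A^*u\| \ : \ u\in\K^n,\ \|u\|=1\}.
\]
It depends continuously on $A$, and it is positive exactly on the set $\GL$ of
matrices of rank $n$.

An absolutely continuous path $A:[a,b]\to\GL$ has {\bf condition length}
\[
L_\kappa(A)=\int_a^b\frac{\|\dot A(t)\|_F}{\sigma_n(A(t))}\,dt .
\]
We keep the terminology of~\cite{BDMS2}. The path is a {\bf minimizing
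condition path} if no absolutely continuous path in $\GL$ from $A(a)$ to $A(b)$
has smaller condition length. If moreover $\|\dot A\|_F=\sigma_n(A)$ almost
everywhere, it is a {\bf minimizing condition geodesic}. A path with these two
properties on a neighborhood of each parameter value is a {\bf condition
geodesic}. The following property is called {\bf self-convexity} of
$\sigma_n^{-2}$.

\begin{theorem}[{\cite[Theorem 1]{BDMS2}}]\label{th-main}
If $A(t)$ is a condition geodesic in $\GL$, then
$\log\left(\sigma_n(A(t))^{-2}\right)$ is a convex function of $t$.
\end{theorem}

Beltr\'an, Dedieu, Malajovich and Shub first proved this in~\cite{BDMS1} for
geodesics along which $\sigma_n$ is simple. The difficulty of the general case
is that the metric is not differentiable where $\sigma_n$ is multiple. Their
proof in~\cite{BDMS2}, the only earlier one known to us, has three stages.
Clarke's nonsmooth Euler--Lagrange inclusion shows that geodesics have a
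locally Lipschitz derivative. Next, $\GL$ is stratified by the multiplicities
of the singular values, and each stratum is handled with a formula for the
Hessian of a function invariant under a Lie group. Finally the strata are glued
together, by means of second order contact of geodesics, Lebesgue density
points and a theorem of Burkill.

The proof below needs none of these stages. We run the geodesic in the time $s$
given by $ds=\sigma_n^2\,dt$. The theorem then says that $\sigma_n^2$ itself is
concave in $s$. To test concavity at a given instant, we let $P$ be the
projection onto the left singular space of $\sigma_n$ at that instant. A
multiple of $\|PA\|_F^2$ touches $\sigma_n(A)^2$ from above. We bound its
second difference by writing that the stretched path $e^{\delta(s)P}A$, where
$\delta$ is a small tent function, is not shorter than the geodesic.

Several ingredients have a history. The change of time is that of the
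Maupertuis--Jacobi principle~\cite[\S45]{Arnold}, for the potential
$-\frac12\sigma_n^{-2}$ at zero energy. The variation with $P$ replaced by the
identity is the one behind the Lagrange--Jacobi relation for potentials of
degree $-2$, see~\cite[Section 2.3]{Chenciner}. Touching a nonsmooth function
from above is the usual barrier device for maximum principles. The use of
second symmetric differences in this problem comes
from~\cite[Section 5]{BDMS2}, and $P$ appears in~\cite[Section 4]{BDMS2} in
the gradient of $\sigma_n^{-2}$ on a stratum. No result of these works is
assumed here.

\bigskip
\noindent{\bf Motivation:}
Shub~\cite{Shub} bounded the number of steps of a homotopy method for
polynomial systems in terms of a condition length of the path being followed.
One would therefore like to understand the shortest paths. Matrices are the
model case, studied also by Boito and Dedieu~\cite{BD}. There,
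Theorem~\ref{th-main} shows that a geodesic arc is nowhere closer to the rank
deficient matrices than at one of its ends. The analogous question for
polynomial systems is posed in~\cite[Problem 4]{BS}, and we do not address it.
Criado del Rey~\cite{Criado} studies self-convexity for distance functions on
the sphere and on hyperbolic space.

\bigskip
\noindent{\bf Outline of the paper}

{\bf Section~\ref{sec-stretch}} contains the two matrix inequalities that we
need. The comparison of lengths is carried out in
{\bf Section~\ref{sec-concave}}, and Theorem~\ref{th-main} follows in
{\bf Section~\ref{sec-proof}} by the change of time.
{\bf Section~\ref{sec-variety}} deals with the solution variety. The
{\bf Appendix} recalls the proof of a classical test for concavity.

\section{Stretching the smallest singular value}\label{sec-stretch}

Fix $A_0\in\GL$. Let $E\subseteq\K^n$ be the eigenspace of $A_0A_0^*$ for its
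smallest eigenvalue $\sigma_n(A_0)^2$. Thus a unit vector $u$ lies in $E$ if
and only if $\|A_0^*u\|=\sigma_n(A_0)$. Let $k=\dim E$, and let $P$ be the
orthogonal projection onto $E$. For real $\delta$, the positive definite matrix
\[
e^{\delta P}=e^\delta P+(I-P)
\]
multiplies $E$ by $e^\delta$ and fixes $E^\perp$.

\begin{lemma}\label{lem-stretch}
With this notation:
\begin{enumerate}
\item For all $A\in\K^{n\times m}$ we have $k\,\sigma_n(A)^2\le\|PA\|_F^2$,
with equality at $A=A_0$.
\item For every $\ep>0$ there is $\eta>0$ such that
\[
\sigma_n(e^{\delta P}A)\ge e^{(1-\ep)\delta}\,\sigma_n(A)
\]
whenever $\|A-A_0\|_F\le\eta$ and $0\le\delta\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u_1,\dots,u_k$ is an orthonormal basis of $E$, then
$\|PA\|_F^2=\sum_i\|A^*u_i\|^2$. Each term is at least $\sigma_n(A)^2$, with
equality when $A=A_0$. This is the first assertion.

For the second, put $B=e^{\delta P}A$, choose a unit vector $v$ with
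$\|B^*v\|=\sigma_n(B)$, and let $\theta=\|Pv\|^2\in[0,1]$. By convexity of the
exponential,
\[
\sigma_n(B)=\|A^*e^{\delta P}v\|
\ge\sigma_n(A)\left(\theta e^{2\delta}+1-\theta\right)^{1/2}
\ge\sigma_n(A)\,e^{\theta\delta}.
\]
It remains to see that $\theta\ge1-\ep$ once $\eta$ is small. Otherwise there
are matrices $B_j\to A_0$ and unit vectors $v_j$ with
$\|B_j^*v_j\|=\sigma_n(B_j)$ and $\|Pv_j\|^2<1-\ep$. A limit point $w$ of
$(v_j)$ is a unit vector with $\|A_0^*w\|=\sigma_n(A_0)$. Hence $w\in E$, which
contradicts $\|Pw\|^2\le1-\ep$.
\end{proof}

\begin{remark}
Multiple singular values are taken care of by stretching the whole of $E$.
Stretching a proper subspace of $E$ would leave $\sigma_n(A_0)$ unchanged, and
the second assertion would fail.
\end{remark}

\section{Concavity along minimizing paths}\label{sec-concave}

\subsection{Second symmetric differences}

For a real function $f$ of one variable, write
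\[
\Delta_hf(s)=f(s+h)+f(s-h)-2f(s).
\]
The following test goes back to Schwarz. Its short proof is in the Appendix.

\begin{lemma}\label{lem-schwarz}
A continuous function $f:[a,b]\to\mathbb R$ is concave if
\[
\limsup_{h\to0^+}\frac{\Delta_hf(s)}{h^2}\le0
\quad\text{for every } s\in(a,b).
\]
\end{lemma}

\subsection{Comparison with a stretched path}

A prime denotes the derivative with respect to $s$.

\begin{proposition}\label{prop-concave}
Let $X:[a,b]\to\GL$ be a minimizing condition path, and put
$\lambda(s)=\sigma_n(X(s))^2$. If $\|X'\|_F^2=1/\lambda$ almost everywhere,
then $\lambda$ is concave.
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem-schwarz} at a point of $(a,b)$,
which after a translation is $s=0$. Let $P$ and $k$ be associated with
$A_0=X(0)$ as in Section~\ref{sec-stretch}; they do not depend on $s$. The
function
\[
g(s)=\|PX(s)\|_F^2
\]
is absolutely continuous, with $g'=2\operatorname{Re}\langle X',PX\rangle_F$
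almost everywhere. By Lemma~\ref{lem-stretch}(1), $k\lambda\le g$ with equality
at $0$. Hence
\begin{equation}\label{eq-touch}
k\,\Delta_h\lambda(0)\le\Delta_hg(0).
\end{equation}

Fix $\ep>0$, and let $C$ be an upper bound for the continuous functions $g$
and $1/\lambda$ on $[a,b]$. For $h>0$ with $[-h,h]\subset[a,b]$, define
\[
\delta(s)=h^2\max(h-|s|,\,0),\qquad Y(s)=e^{\delta(s)P}X(s).
\]
Then $Y$ is an absolutely continuous path in $\GL$ with the same endpoints as
$X$, and $Y'=e^{\delta P}(X'+\delta'PX)$ almost everywhere. For all
sufficiently small $h$ we have
\begin{equation}\label{eq-two}
\|Y'\|_F\le e^{\delta}\,\|X'+\delta'PX\|_F,
\qquad
\sigma_n(Y)\ge e^{(1-\ep)\delta}\sqrt{\lambda}.
\end{equation}
The first inequality holds because $\delta\ge0$, so that $e^{\delta P}$ has
operator norm $e^\delta$. The second is Lemma~\ref{lem-stretch}(2) for
$|s|\le h$, and is an equality elsewhere. Divide the first by the second and
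use $2pq\le p^2+q^2$. This gives, almost everywhere,
\begin{equation}\label{eq-key}
\frac{2\|Y'\|_F}{\sigma_n(Y)}
\le\|X'+\delta'PX\|_F^2+\frac{e^{2\ep\delta}}{\lambda}
=\frac1\lambda+\delta'g'+(\delta')^2g+\frac{e^{2\ep\delta}}{\lambda}.
\end{equation}
Now $L_\kappa(X)=\int_a^b ds/\lambda$, and $X$ is minimizing.
Integrating~\eqref{eq-key}, we get
\[
0\le2L_\kappa(Y)-2L_\kappa(X)
\le\int_{-h}^h\delta'g'\,ds+\int_{-h}^h(\delta')^2g\,ds
+\int_{-h}^h\frac{e^{2\ep\delta}-1}{\lambda}\,ds .
\]
Since $\delta'=h^2$ on $(-h,0)$ and $\delta'=-h^2$ on $(0,h)$, the first
integral equals $-h^2\Delta_hg(0)$, and the second is at most $2Ch^5$. The
third is at most $4C\ep h^4$, because $e^{2\ep\delta}-1\le4\ep\delta$ for
small $h$, and $\int_{-h}^h\delta\,ds=h^4$. Together with~\eqref{eq-touch},
this yields
\[
k\,\frac{\Delta_h\lambda(0)}{h^2}\le\frac{\Delta_hg(0)}{h^2}\le2Ch+4C\ep .
\]
Letting $h\to0$ and then $\ep\to0$, we obtain
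$\limsup_{h\to0^+}\Delta_h\lambda(0)/h^2\le0$, as required.
\end{proof}

\section{Proof of Theorem~\ref{th-main}}\label{sec-proof}

Convexity on an interval is a local property, so we may assume that
$A:[a,b]\to\GL$ is a minimizing condition geodesic. The function
\[
s(t)=\int_a^t\sigma_n(A(\tau))^2\,d\tau
\]
is $\mathcal C^1$ with positive derivative. Define $X$ by $X(s(t))=A(t)$, and
put $\lambda=\sigma_n(X)^2$. Such a change of parameter preserves absolute
continuity and condition length, so $X$ is a minimizing condition path. From
$\|\dot A\|_F=\sigma_n(A)$ and $ds=\lambda\,dt$ we get $\|X'\|_F^2=1/\lambda$
almost everywhere.

By Proposition~\ref{prop-concave}, $\lambda$ is concave. In the interior of
its domain it is therefore locally Lipschitz, and its right derivative
$\lambda'_+$ is nonincreasing. For $a<t_1<t_2<b$,
\[
\log\sigma_n(A(t_2))^2-\log\sigma_n(A(t_1))^2
=\int_{s(t_1)}^{s(t_2)}\frac{\lambda'_+(s)}{\lambda(s)}\,ds
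=\int_{t_1}^{t_2}\lambda'_+(s(t))\,dt .
\]
The last integrand is a nonincreasing function of $t$. Thus
$\log\sigma_n(A(t))^2$ is concave on $(a,b)$, and on $[a,b]$ by continuity.
Its negative is convex. \qed

\section{The solution variety}\label{sec-variety}

The second self-convexity theorem of~\cite[Section 7]{BDMS2} concerns
\[
\mathcal W=\{(A,x)\in\mathbb{GL}_{n,n+1}\times\mathbb P(\K^{n+1})\ :\ Ax=0\},
\]
with the metric induced by the product. The condition length of an absolutely
continuous path in $\mathcal W$ is
\[
\int_a^b\frac{\left(\|\dot A\|_F^2+\|\dot x\|_x^2\right)^{1/2}}{\sigma_n(A)}\,dt .
\]
Condition geodesics are again the locally minimizing paths for which the
integrand equals $1$ almost everywhere.

\begin{theorem}[\cite{BDMS2}]\label{th-variety}
If $(A(t),x(t))$ is a condition geodesic in $\mathcal W$, then
$\log\left(\sigma_n(A(t))^{-2}\right)$ is a convex function of $t$.
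\end{theorem}

\begin{proof}
We may assume that the geodesic is minimizing. The change of time of
Section~\ref{sec-proof} turns it into a minimizing path $(X(s),\xi(s))$ with
\[
\|X'\|_F^2+\|\xi'\|_\xi^2=1/\lambda \quad\text{a.e.},
\qquad\lambda=\sigma_n(X)^2 .
\]
Its condition length is $\int ds/\lambda$. Define $P$, $g$, $\delta$ and $Y$
as in the proof of Proposition~\ref{prop-concave}. The matrices $Y(s)$ and
$X(s)$ have the same kernel, so $(Y,\xi)$ is a path in $\mathcal W$ with the
same endpoints as $(X,\xi)$. The inequalities~\eqref{eq-touch}
and~\eqref{eq-two} are unchanged, and since $\delta\ge0$,
\begin{align*}
\|Y'\|_F^2+\|\xi'\|_\xi^2
&\le e^{2\delta}\left(\|X'+\delta'PX\|_F^2+\|\xi'\|_\xi^2\right)\\
&=e^{2\delta}\left(1/\lambda+\delta'g'+(\delta')^2g\right).
\end{align*}
Therefore
\[
\frac{2\left(\|Y'\|_F^2+\|\xi'\|_\xi^2\right)^{1/2}}{\sigma_n(Y)}
\le\frac1\lambda+\delta'g'+(\delta')^2g+\frac{e^{2\ep\delta}}{\lambda},
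\]
which is the bound in~\eqref{eq-key}. The rest of the proof of
Proposition~\ref{prop-concave} now shows that $\lambda$ is concave, and the
last paragraph of Section~\ref{sec-proof} gives the result.
\end{proof}

\begin{remark}
Only one property of $\mathcal W$ was used: it is stable under
$(A,x)\mapsto(SA,x)$ for positive definite $S$. The theorem therefore holds
for every subset of $\GL\times\mathcal N$ with this property, where
$\mathcal N$ is any Riemannian manifold. The full product is one example. It
is the setting in which~\cite[Section 3.2]{BDMS2} treats polynomial systems
with a prescribed zero.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem-schwarz}]
Let $a\le c<d\le b$, and let $\ell$ be the affine function that agrees with
$f$ at $c$ and $d$. For $\eta>0$ put
\[
F(s)=f(s)-\ell(s)+\eta\,(s-c)(d-s).
\]
At each $s\in(c,d)$ we have $\Delta_hF(s)=\Delta_hf(s)-2\eta h^2<0$ for small
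$h>0$. So the minimum of $F$ on $[c,d]$ is not attained in $(c,d)$. As
$F(c)=F(d)=0$, it follows that $F\ge0$ on $[c,d]$. Letting $\eta\to0$ gives
$f\ge\ell$ on $[c,d]$.
\end{proof}

\end{document}
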